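\documentstyle[12pt]{article}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\e}{{\bf e}}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The Maximum Rate of Turbulent Heating in the Solar Wind and in the Solar Corona}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a numerical factor, how fast incompressible MHD fluctuations can heat an expanding wind. No closure, Kolmogorov constant, isotropy or steady state is assumed. Let $Z^\pm$ be the initial outward and inward amplitudes, $\ell$ the outer scale and $H_0$ the expansion rate, and put $\Gamma=Z^-/\ell+\frac12(H_0Z^+/\ell)^{1/2}$. We prove that at large Reynolds number, for any mean field, dissipating half of the outward energy takes longer than $1/(\Gamma+5H_0)$. For $\Gamma\gg H_0$ we construct exact solutions that do it in a time of order $1/\Gamma$. The maximum heating rate of a purely outward stream is therefore the geometric mean of the Kolmogorov rate and the reflection-driven rate. In particular, the reflection-driven rate is not an upper limit, even in reduced MHD. We also bound the heat by the initial structure functions, show that the energy spectra do not determine it, and compare the results with the estimates of {\it Verma} [1995] for the wind and the corona.
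\end{abstract}

\section{Introduction}

Solar wind protons cool more slowly with distance than an adiabatic gas would, so they must receive heat on the way. Shocks [{\it Whang et al.}, 1990], conduction [{\it Gazis}, 1984] and turbulence [{\it Tu}, 1988] have all been proposed as the source. This paper concerns the turbulent contribution.

{\it Verma} [1995] estimated it from the Els\"asser spectra $E^\pm(k)$ with the Kolmogorov-like formula
\begin{equation}\label{kolm}
\epsilon^\pm=\frac{E^\pm(k)\,[E^\mp(k)]^{1/2}\,k^{5/2}}{C^\pm\sqrt{C^\mp}},
\end{equation}
taking the constants $C^\pm$ from a closure. The result was too small for nonAlfv\'enic streams and about ten times too large for Alfv\'enic ones. He attributed the excess to the lack of a steady state. For the corona he found that (\ref{kolm}) supplies much more heat than the model of {\it Dobrowolny et al.} [1980].

Later work has followed three lines. Decay laws $\epsilon^\pm\propto(Z^\pm)^2Z^\mp/\ell$ use coefficients fitted to simulations [{\it Hossain et al.}, 1995]. Third-order laws measure the cascade rate where it occurs, but do not predict it from an earlier state [{\it Politano and Pouquet}, 1998; {\it Gogoberidze et al.}, 2013]. The standard prediction for Alfv\'enic streams is now the reflection-driven rate [{\it Dmitruk et al.}, 2002; {\it Chandran and Hollweg}, 2009]. In a super-Alfv\'enic wind of speed $U$ it reads
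\begin{equation}\label{refl}
\epsilon\simeq\frac14H(Z^+)^2,\qquad H=U/r .
\end{equation}
It has been refined and tested numerically [{\it Chandran and Perez}, 2019; {\it Meyrand et al.}, 2023] and extended to general geometry [{\it Squire et al.}, 2026], but it rests on a closure.

Rigorous limits on dissipation are known for driven flows [{\it Doering and Foias}, 2002; {\it Alexakis et al.}, 2003]. For weak solutions of the Euler equations, {\it Armegioiu} [2026] has characterized the largest possible energy loss by the relative energy method. We know of no such limit for the expanding wind.

In this paper we show that, for $\Gamma\gg H_0$, the largest heating rate, averaged over the half-life of the outward energy, is
\begin{equation}\label{main}
\epsilon_{\max}\asymp(Z^+)^2\,\Gamma,\qquad
\Gamma=\frac{Z^-}{\ell}+\frac12\left(\frac{H_0Z^+}{\ell}\right)^{1/2}.
\end{equation}
Here $\asymp$ means that there are upper and lower bounds which differ by an absolute factor. The first term has the Kolmogorov-like form. The second appears in neither (\ref{kolm}) nor (\ref{refl}).

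Section 2 proves the upper bound and applies it to the two kinds of stream. Section 3 constructs solutions that attain it. Section 4 treats the corona, and section 5 contains the conclusions.

\section{Turbulent Heating in the Solar Wind}

We follow a parcel of wind from the distance $r_0$ in the incompressible expanding box model [{\it Grappin et al.}, 1993]. The comoving coordinates $(x_1,x_2,x_3)$ are periodic, with $x_1$ radial. Set
\[
a=\frac r{r_0}=1+H_0t,\qquad H=\frac{H_0}{a},\qquad
\nabla=(\partial_1,\,a^{-1}\partial_2,\,a^{-1}\partial_3).
\]
Let ${\bf u}$ be the velocity fluctuation. Let ${\bf b}$ and ${\bf B}_0(t)$ be the magnetic fluctuation and the uniform mean field, in velocity units. Expansion damps $u_2$, $u_3$ and $b_1$ at the rate $H$. With equal viscosity and resistivity $\nu>0$, the fields $\z^\pm={\bf u}\pm{\bf b}$ obey
\begin{equation}\label{ebm}
\partial_t\z^\pm+(\z^\mp\mp{\bf B}_0)\cdot\nabla\z^\pm+\nabla P
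=-\frac H2(\z^\pm+R\z^\mp)+\nu\nabla^2\z^\pm ,
\end{equation}
with $\nabla\cdot\z^\pm=0$ and $R={\rm diag}(-1,1,1)$. We take $\z^+$ to be the outward field. The reduced MHD model of {\it Meyrand et al.} [2023] is obtained by taking ${\bf B}_0$ radial, $z_1^\pm=0$ and the pressure gradient transverse.

We write $\langle\cdot\rangle$ for the box average and $\|\cdot\|$ for the rms value. The symbol $\|\nabla\phi\|_\infty$ denotes the maximum of the Euclidean norm of the matrix $\nabla\phi$. Put $Z^\pm=\|\z^\pm(0)\|$, with $Z^-\le Z^+$, and
\[
\epsilon^\pm=\nu\|\nabla\z^\pm\|^2,\qquad Q^\pm(t)=\int_0^t\epsilon^\pm\,dt' .
\]
The heat released per unit mass is $Q=(Q^++Q^-)/2$. It raises the proton temperature above its adiabatic value by at most $2m_pQ/3k_B$.

A solution means either a smooth solution or a weak limit of Fourier--Galerkin truncations. Such limits exist for all time. We write the estimates for smooth solutions. Each one is an energy estimate against a smooth comparison field, so it holds for the truncations with vanishing errors and passes to the limit by lower semicontinuity.

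The initial state enters through
\begin{equation}\label{K}
K^\pm(s)=\inf_{\phi}\left\{\|\z^\pm(0)-\phi\|+s\,\|\nabla\phi\|_\infty\right\},
\end{equation}
where $\phi$ ranges over smooth solenoidal fields. This is the $K$-functional of interpolation theory [{\it Bergh and L\"ofstr\"om}, 1976]. It measures the amplitude held in scales smaller than $s$. It is nondecreasing, and it satisfies $K^\pm\le Z^\pm$ and $K^\pm(\lambda s)\le\lambda K^\pm(s)$ for $\lambda\ge1$. We also define
\[
\bar Z^\pm(t)=Z^\pm\,\frac{1+a^{-1}}2+Z^\mp\,\frac{1-a^{-1}}2,\qquad
S^\pm(t)=\int_0^t\bar Z^\pm\,dt' .
\]
Since $1-a^{-1}\le H_0t$, we have
\begin{equation}\label{S}
\bar Z^\pm\le Z^+,\qquad S^-(t)\le Z^-t+\frac14Z^+H_0t^2 .
\end{equation}

\begin{theorem}\label{upper}
For every solution of (\ref{ebm}), every mean field and every $t\ge0$, we have $\|\z^\pm(t)\|\le\bar Z^\pm(t)$ and
\begin{equation}\label{bound}
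\sqrt{2Q^\pm(t)}\le K^\pm\left(S^\mp(t)+\sqrt{2\nu t}\right)+Z^+\ln a .
\end{equation}
\end{theorem}

The length $S^\mp$ bounds the distance through which the opposite field can have moved the plasma. Apart from the last term, only energy initially held below this scale can become heat. The proof is a relative energy argument [see {\it Lions}, 1996]. We compare with a field that merely propagates and diffuses, so neither an exponential factor nor ${\bf B}_0$ appears.

\medskip
\proof We use the following fact for nonnegative $y$, $D$ and $f$:
\begin{equation}\label{gron}
\frac12\frac{dy^2}{dt}+D\le fy\quad\Longrightarrow\quad
\left(y^2+2\int_0^tD\right)^{1/2}\le y(0)+\int_0^tf .
\end{equation}
Indeed, for $\eta>0$ the function $Y=(y^2+2\int D+\eta)^{1/2}$ satisfies $YY'\le fY$. Integrate and let $\eta\to0$.

Advection and pressure drop out of the energy balance of each Els\"asser field. The wave-action amplitudes $Y^\pm=a^{1/2}\|\z^\pm\|$ [{\it Heinemann and Olbert}, 1980] therefore satisfy $d(Y^\pm)^2/dt\le HY^+Y^-$. By (\ref{gron}), $Y^\pm\le Z^\pm+\frac12\int_0^tHY^\mp$. Iterating this inequality gives
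\[
Y^\pm\le Z^\pm\cosh({\textstyle\frac12}\ln a)+Z^\mp\sinh({\textstyle\frac12}\ln a),
\]
which is the first claim.

We prove (\ref{bound}) for the upper sign. The other sign is treated in the same way. Take a smooth solenoidal $\phi_0$ and put $\Lambda=\|\nabla\phi_0\|_\infty$. We may assume $\|\phi_0\|\le Z^+$, because scaling $\phi_0$ down to this norm increases neither term in (\ref{K}). Let $\psi$ solve
\[
\partial_t\psi-{\bf B}_0\cdot\nabla\psi=\nu\nabla^2\psi,\qquad\psi(0)=\phi_0,
\]
and set $\phi=(\psi_1/a,\psi_2,\psi_3)$. The field $\psi$ is an average of translates of $\phi_0$, and $a\ge1$. Hence
\[
\nabla\cdot\phi=a^{-1}\sum_j\partial_j\psi_j=0,\qquad
\|\phi\|\le Z^+,\qquad\|\nabla\phi\|_\infty\le\Lambda .
\]
Moreover $\partial_t\phi-{\bf B}_0\cdot\nabla\phi=\nu\nabla^2\phi-\frac H2(1-R)\phi$. The difference $\w=\z^+-\phi$ thus obeys
\[
\partial_t\w+(\z^--{\bf B}_0)\cdot\nabla\w+\nabla P
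=-\z^-\cdot\nabla\phi-\frac H2\w-\frac H2R(\z^-+\phi)+\nu\nabla^2\w .
\]
Multiplying by $\w$ and averaging gives
\[
\frac12\frac{d}{dt}\|\w\|^2+\nu\|\nabla\w\|^2\le(\Lambda\bar Z^-+HZ^+)\,\|\w\| .
\]
By (\ref{gron}),
\[
\left(2\nu\int_0^t\|\nabla\w\|^2\right)^{1/2}\le\|\z^+(0)-\phi_0\|+\Lambda S^-+Z^+\ln a .
\]
The corresponding norm of $\nabla\phi$ is at most $\Lambda\sqrt{2\nu t}$. Add the two and take the infimum over $\phi_0$. \qed

We say that the stream has {\it outer scale at least} $\ell$ if $K^+(\ell)\le Z^+/2$. For example, if $|\nabla\z^+(0)|\le Z^+/L$ everywhere, one may take $\ell=L/2$. The {\it half-life} $t_h$ is the time at which $Q^+$ reaches $(Z^+)^2/4$, which is half of $\|\z^+(0)\|^2/2$. We put $t_h=\infty$ if this never happens.

\begin{corollary}\label{cor}
Let the outer scale be at least $\ell$, and define $\Gamma$ by (\ref{main}). Put $t_0=1/(\Gamma+5H_0)$ and suppose $2\nu t_0\le10^{-4}\ell^2$. Then $t_h>t_0$. The heating rate $\epsilon^+/2$ due to the outward field, averaged over $[0,t_0]$ or over $[0,t_h]$, is less than
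\begin{equation}\label{rate}
\frac{(Z^+)^2}{8}\left[\frac{Z^-}\ell+\frac12\left(\frac{H_0Z^+}\ell\right)^{1/2}+5H_0\right].
\end{equation}
\end{corollary}

\proof Let $\xi=Z^-/(\ell\Gamma)\in[0,1]$. By (\ref{S}), $S^-(t_0)\le\ell\,[\xi+(1-\xi)^2]\le\ell$. Also $\sqrt{2\nu t_0}\le0.01\ell$ and $\ln a(t_0)\le0.2$. Theorem \ref{upper} gives
\[
\sqrt{2Q^+(t_0)}\le(0.505+0.2)Z^+<Z^+/\sqrt2 .
\]
Both averages are therefore less than $(Z^+)^2/(8t_0)$. \qed

Theorem \ref{upper} and Corollary \ref{cor} hold in reduced MHD with the same proofs, with $\phi$ restricted to transverse fields.

Like (\ref{kolm}), the bound can be expressed through inertial-range statistics. The next estimate is a solenoidal version of a standard interpolation inequality. It allows for intermittency, since no pointwise bound on the data is needed.

\begin{proposition}\label{prop}
Let $p>2$ and $0<h<1-2/p$. Suppose that the initial field satisfies
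$\langle|\z^+({\bf x}+{\bf r})-\z^+({\bf x})|^p\rangle^{1/p}\le A|{\bf r}|^h$ for all ${\bf r}$.
Then $K^+(s)\le CAs^h$, where $C$ depends only on $p$ and $h$.
\end{proposition}

\proof Write $\z^+(0)=\langle\z^+(0)\rangle+\sum_j\z_j$, where the $\z_j$ are smooth dyadic pieces with wavenumbers near $2^j$. The dyadic kernels have zero integral, so $\langle|\z_j|^p\rangle^{1/p}\le CA2^{-jh}$. Let $\Pi_j$ be the solenoidal projection multiplied by a smooth cutoff to a slightly wider shell. Then
\[
\Pi_j\z_j=\z_j,\qquad\|\Pi_jf\|\le\|f\|,\qquad\|\nabla\Pi_jf\|_\infty\le C2^j\|f\|_\infty .
\]
Choose $J$ with $2^{-J}\le s<2^{1-J}$, and choose $\gamma>0$ such that $\omega=(1-\gamma)(p/2-1)-hp/2$ is positive. For $j\le J$ put $\lambda_j=A2^{-Jh}2^{(1-\gamma)(J-j)}$, and define
\[
\phi=\langle\z^+(0)\rangle+\sum_{j\le J}\Pi_j\left(\z_j\,{\bf 1}_{|\z_j|\le\lambda_j}\right).
\]
Then $\|\nabla\phi\|_\infty\le C\sum_{j\le J}2^j\lambda_j\le CAs^{h-1}$. The parts discarded for $j\le J$ satisfy
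\[
\|\z_j{\bf 1}_{|\z_j|>\lambda_j}\|\le\langle|\z_j|^p\rangle^{1/2}\lambda_j^{1-p/2}\le CA2^{-Jh}2^{-\omega(J-j)} .
\]
Summing these, and summing $\|\z_j\|$ over $j>J$, gives $\|\z^+(0)-\phi\|\le CAs^h$. \qed

The fourth-order structure function thus covers both $h=1/3$ and $h=1/4$, the exponents associated with $k^{-5/3}$ and $k^{-3/2}$ spectra.

\subsection{NonAlfv\'enic Streams}

Let $Z^+=Z^-=Z$, and let both fields have outer scale at least $\ell$. Now $S^\pm=Zt$, so the square root may be dropped from $\Gamma$, and the proof of Corollary \ref{cor} applies to each field. The total heating rate, averaged over $t_0=1/(Z/\ell+5H_0)$, obeys
\begin{equation}\label{bal}
\frac{Q(t_0)}{t_0}<\frac{Z^3}{4\ell}+\frac54H_0Z^2 .
\end{equation}
The Kolmogorov form is thus an upper limit with an explicit coefficient. No choice of $C^\pm$ in (\ref{kolm}) can justify a larger average rate for an undriven stream.

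\subsection{Alfv\'enic Streams}

Consider first a purely outward stream, $Z^-=0$. The inward field then comes only from reflection, and $S^-\le Z^+H_0t^2/4$. As $\nu\to0$, Theorem \ref{upper} and Proposition \ref{prop} give
\begin{equation}\label{onset}
Q^+(t)\le CA^2(H_0Z^+)^{2h}\,t^{4h}+(Z^+H_0t)^2 .
\end{equation}
The inward field adds only $Q^-\le(Z^+H_0t)^2/2$.

For $h=1/3$ the average heating rate starts from zero and is $O(t^{1/3})$, even though the outward spectrum is fully developed. This is a rigorous form of the delay that {\it Verma} [1995] invoked. For $h=1/4$ the leading term in (\ref{onset}) is a constant rate $CA^2(H_0Z^+)^{1/2}$. We do not claim that (\ref{onset}) is sharp.

As an illustration, take values from {\it Verma} [1995] at 1 AU: $U=400$ km/s, an eddy speed of 20 km/s and $E^-/E^+=0.05$. Then $H_0=2.7\times10^{-6}$ s$^{-1}$, $Z^+=40$ km/s and $Z^-=9$ km/s. We use (\ref{rate}) for $\z^+$ and the bound $\sqrt{2Q^-}\le Z^-+Z^+\ln a$ for $\z^-$.

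For $\ell=10^7$ km, his large-eddy size, the total rate averaged over $t_0$ is below $5\times10^{-3}$ km$^2$s$^{-3}$. For $\ell=10^6$ km it is below $7\times10^{-3}$ km$^2$s$^{-3}$. With these inputs the closure value of $10^{-2}$ km$^2$s$^{-3}$ cannot be sustained, while the observed $10^{-3}$ km$^2$s$^{-3}$ is allowed. Larger amplitudes would raise the limit.

\section{Heating due to Phase Mixing}

We now show that both terms of $\Gamma$ are attained. The mechanism is phase mixing [{\it Heyvaerts and Priest}, 1983], which {\it Shi et al.} [2020] simulated in an expanding box with a given stream shear. In our solutions, when $Z^-=0$, the outward wave feels no shear at first. Expansion creates the shear, because it damps the two halves of an Alfv\'enic structure unequally. The resulting displacement grows as $t^2$, and this is the origin of the square root in $\Gamma$.

Flows that contain a passively advected component have been used in a similar way for the Navier--Stokes equations [{\it Jeong and Yoneda}, 2021]. We need the following quantitative estimate for such a component.

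\begin{lemma}\label{mix}
Let $d\in\{1,2\}$, let $\kappa$ be a wavevector with $k=\kappa_d>0$, and let $V^\pm\ge0$. Suppose that $T$ and $q$ satisfy
\[
k\left(V^-T+\frac14V^+H_0T^2\right)=75,\qquad H_0T\le\frac1{100},
\]
\[
\frac1{500}\le\nu q^2T\le\frac1{400},\qquad q\ge50|\kappa_3| .
\]
Suppose also that $1.38\,\bar\sigma\le\sigma\le\sqrt2\,\bar\sigma$ on $[0,T]$, where $\bar\sigma=V^-+V^+H_0t/2$. Then the solution of
\begin{equation}\label{scalar}
\partial_tg+\sigma(t)\cos(qx_3)\,\partial_dg=\nu\nabla^2g,\qquad g(0)=e^{i\kappa\cdot{\bf x}},
\end{equation}
satisfies $\|g(T)\|\le0.62$.
\end{lemma}

\proof Put $\vartheta=qx_3$ and
\[
\Phi(t)=k\int_0^t\sigma\,dt',\qquad\Psi(t)=\nu q^2\int_0^t\frac{\Phi^2}{a^2}\,dt' .
\]
The hypotheses give $\Phi/a\ge102\,(t/T)^2$, so $\Psi(T)\ge102^2/2500>4$. Let $T_1<T$ be the time at which $\Psi=4$. We compare $g$ with
\[
G=e^{i\kappa\cdot{\bf x}}\,N(t)\,F,\qquad F=\exp(-i\Phi\cos\vartheta-\Psi\sin^2\vartheta),
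\]
where $N=\exp\{-\nu\int_0^t[\kappa_1^2+(\kappa_2^2+\kappa_3^2)/a^2]\,dt'\}\le1$.

Insert $G$ in (\ref{scalar}). The term containing $\Phi'$ cancels the advection, and the term containing $\Psi'$ cancels the part of the diffusion proportional to $\Phi^2$. The remainder is $-\nu q^2a^{-2}G$ multiplied by
\[
i\Phi\cos\vartheta\,(1-4\Psi\sin^2\vartheta)-2\Psi\cos2\vartheta+\Psi^2\sin^22\vartheta
+\frac{2i\kappa_3}{q}(i\Phi\sin\vartheta-\Psi\sin2\vartheta).
\]
We have $|G|\le e^{-s}$ with $s=\Psi\sin^2\vartheta$. Since $|1-4s|e^{-s}\le1.15$ and $4se^{-s}\le1.48$, the modulus of the remainder is at most $\nu q^2a^{-2}(1.2\,\Phi+3.6\,\Psi)$.

Equation (\ref{scalar}) does not increase the rms norm. Using the Cauchy--Schwarz inequality for the integral of $\Phi$, we get
\[
\|g(T_1)-G(T_1)\|\le1.2\left(\frac4{400}\right)^{1/2}+3.6\,\frac4{400}=0.156 .
\]
Finally $\|G(T_1)\|^2\le\langle e^{-8\sin^2\vartheta}\rangle=e^{-4}I_0(4)<0.208$, where $I_0$ is the modified Bessel function. Hence $\|g(T)\|\le\|g(T_1)\|\le0.457+0.156<0.62$. \qed

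In both constructions below we choose the periods of the box to fit the large-scale wave. For all small $\nu$ we can then choose a wavenumber $q$ of the box that meets the conditions of Lemma \ref{mix}. We write
\[
D(t)=\exp\left(-\nu q^2\int_0^ta^{-2}dt'\right)\ge0.9975,\qquad\Theta^2=\frac{15}{16}(Z^+)^2 .
\]

\begin{theorem}\label{exact}
Let $0\le Z^-\le Z^+$, $\ell>0$ and $H_0\ge0$ be given, with $\Gamma>0$. Define $T$ by
\[
Z^-T+\frac1{16}Z^+H_0T^2=450\,\ell,
\]
and assume $H_0T\le1/100$. Let ${\bf B}_0$ be any mean field in the $(x_1,x_2)$ plane. For every sufficiently small $\nu$ there is a smooth solution of (\ref{ebm}) with initial amplitudes $Z^\pm$, outer scale at least $\ell$, and $t_h\le T$. One always has $T\le451/\Gamma$, and $T\le43/\Gamma$ if $Z^-=0$.
\end{theorem}

\proof Seek a solution with $P=0$ of the form
\[
\z^\pm=v^\pm(x_3,t)\,\e_1+\theta^\pm(x_1,x_3,t)\,\e_2 .
\]
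These fields are solenoidal, and (\ref{ebm}) reduces exactly to
\begin{eqnarray}
\partial_tv^\pm&=&-\frac H2(v^\pm-v^\mp)+\nu\nabla^2v^\pm,\label{v}\\
\partial_t\theta^\pm+(v^\mp\mp B_{0,1})\,\partial_1\theta^\pm&=&-\frac H2(\theta^++\theta^-)+\nu\nabla^2\theta^\pm.\label{theta}
\end{eqnarray}
This is a triangular system of linear equations, so its solutions are smooth for all time. Put $V^+=Z^+/4$, $V^-=Z^-$ and $k=1/(6\ell)$, and start from
\[
v^\pm=\sqrt2\,V^\pm\cos qx_3,\qquad\theta^+=\sqrt2\,\Theta\cos kx_1,\qquad\theta^-=0 .
\]
The amplitudes are $Z^\pm$. The choice $\phi=\theta^+\e_2$ in (\ref{K}) gives $K^+(\ell)\le Z^+/4+\sqrt2\,\Theta/6<Z^+/2$.

Apart from viscous decay, (\ref{v}) keeps $v^++v^-$ constant and makes $v^+-v^-$ fall as $1/a$. Hence $v^-=\sigma\cos qx_3$, with
\[
\sigma=\sqrt2\left[V^-\frac{1+a^{-1}}2+V^+\frac{1-a^{-1}}2\right]D(t).
\]
The hypotheses of Lemma \ref{mix} hold with $d=1$ and $\kappa=(k,0,0)$.

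By (\ref{theta}), $\|\theta^+\|^2+\|\theta^-\|^2$ does not increase, so $\|\theta^++\theta^-\|\le\sqrt2\,\Theta$. If the term in $H$ is omitted, the equation for $\theta^+$ is solved by a translate of $\sqrt2\,\Theta\,{\rm Re}\,g$. The omitted term changes $\theta^+(T)$ by at most $H_0T\Theta$ in norm. Thus $\|\theta^+(T)\|\le0.63\,\Theta$. The same term removes at most $H_0T\Theta^2$ from $\|\theta^+\|^2/2$. The energy balance of $\theta^+$ then gives
\[
Q^+(T)\ge\frac{\Theta^2}2\,(1-0.63^2-0.02)>0.27\,(Z^+)^2 .
\]

It remains to bound $T$. With $\xi=Z^-/(\ell\Gamma)$ and $y=(1-\xi)\Gamma T$, its definition reads $\Gamma T-y+y^2/4=450$. Since $y^2/4-y\ge-1$, we get $\Gamma T\le451$. For $\xi=0$ we get $\Gamma T=\sqrt{1800}<43$. \qed

Corollary \ref{cor} and Theorem \ref{exact} together prove (\ref{main}). For $\Gamma\ge5\times10^4H_0$ and all small $\nu$, the shortest half-life compatible with $Z^\pm$ and $\ell$ lies between $0.99/\Gamma$ and $451/\Gamma$. For $Z^-=0$ the maximum rate is
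\[
\epsilon_{\max}\asymp\left[\frac{(Z^+)^3}\ell\cdot H_0(Z^+)^2\right]^{1/2}.
\]
It exceeds (\ref{refl}) by a factor of order $\chi^{1/2}$, where $\chi=Z^+/(H_0\ell)$.

The same example shows that the spectra cannot determine the heating. Polarize the initial shear along $\e_2$ instead of $\e_1$. Every Fourier mode of $\z^\pm(0)$ keeps its energy, but the nonlinear terms now vanish identically. Then $Q^+(T)\le\nu q^2T(Z^+)^2\le(Z^+)^2/400$, which is more than a hundred times smaller than before.

The amplitude of the shear enters the proof through the condition on $T$ in Lemma \ref{mix}, so a weaker shear only delays the heating. Suppose that $Z^-=0$ and that the shear has the Kolmogorov amplitude $V^+=Z^+(q\ell)^{-1/3}$, with $\Theta^2=(Z^+)^2-(V^+)^2$. The conditions on $T$ and $q$ then give $T\asymp\Gamma^{-1}(\Gamma\ell^2/\nu)^{1/13}$. This is valid as long as $V^+\le Z^+/4$ and $H_0T\le1/100$.

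Theorem \ref{exact} uses radial fluctuations, which are absent from the reduced MHD equations underlying (\ref{refl}). They can be avoided when the mean field is strong. We use the known fact that fast Alfv\'en waves are advected by the modes that do not vary along ${\bf B}_0$ [{\it Galtier et al.}, 2000], together with a standard averaging correction [{\it Schochet}, 1994].

\begin{theorem}\label{rmhd}
Let $Z^-=0$ and $T=6000/\Gamma$, and assume $H_0T\le1/100$. For every sufficiently small $\nu$ there are smooth, purely outward, transverse data, with amplitude $Z^+$ and outer scale at least $\ell$, that have the following property. If ${\bf B}_0=(c/a)\,\e_1$ and $|c|$ is large enough, then every solution has $t_h\le T$. This holds both for (\ref{ebm}) and in reduced MHD.
\end{theorem}

\proof Put $V^+=Z^+/4$, $V^-=0$, $m=1/(12\ell)$, $\delta=10^{-4}$, $k=\delta m$ and $\kappa=(m,k,m)$. Then $kV^+H_0T^2/4=\delta(\Gamma T)^2/48=75$. The proof has three steps.

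{\it The shear.} Let ${\bf s}^\pm(x_3,t)$ be the exact solution directed along $\e_2$ that starts from ${\bf s}^+=-\sqrt2\,V^+\cos(qx_3)\,\e_2$ and ${\bf s}^-=0$. Apart from viscous decay, ${\bf s}^++{\bf s}^-$ falls as $1/a$ and ${\bf s}^+-{\bf s}^-$ is constant. Hence
\[
{\bf s}^-\cdot\nabla=\sigma\cos(qx_3)\,\partial_2,\qquad
\sigma=\sqrt2\,V^+\,\frac{1-a^{-1}}{2a}\,D(t).
\]
Lemma \ref{mix} applies with $d=2$.

{\it The wave.} Let $\zeta$ be the smooth solution of the linear problem
\begin{equation}\label{zeta}
\partial_t\zeta+{\bf s}^-\cdot\nabla\zeta+\nabla\pi=\nu\nabla^2\zeta,\qquad
\nabla\cdot\zeta=0,\qquad\zeta(0)=(0,1,-\delta)\,e^{i\kappa\cdot{\bf x}} .
\end{equation}
We compare it with the solenoidal field $(0,g,g_3)$, where $g$ solves (\ref{scalar}) and $g_3=-\partial_3^{-1}\partial_2g$. The two fields agree at $t=0$.

All the wavenumbers along $x_3$ have the form $m+nq$ with $n$ an integer, so their modulus is at least $m$. The operator $\partial_3^{-1}\partial_2$ therefore has norm at most $\delta$ on these functions. The field $(0,g,g_3)$ satisfies (\ref{zeta}) with $\pi=0$, except for a remainder in the third component,
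\[
\partial_3^{-1}\partial_2\left[\sigma\cos(qx_3)\,\partial_2g\right]+\sigma\cos(qx_3)\,\partial_2g_3 .
\]
Its norm is at most $2\delta k\sigma$. Since $k\int_0^T\sigma\le75\sqrt2$, the energy estimate for the difference gives
\[
\|\zeta(T)\|\le0.62\,(1+\delta)+150\sqrt2\,\delta<0.65 .
\]
Define
\[
\hat{\bf W}=\Theta\left(\frac{2}{(1+\delta^2)\,a}\right)^{1/2}\zeta,\qquad
{\bf W}={\rm Re}\,(e^{im\beta}\hat{\bf W}),\qquad\beta=\int_0^t\frac ca\,dt' .
\]
Then $\|{\bf W}(0)\|=\Theta$, and the energy identity for (\ref{zeta}) gives
\begin{equation}\label{Wdiss}
\nu\int_0^T\|\nabla{\bf W}\|^2dt\ge\frac{\Theta^2}{2\times1.01}\,(1-0.65^2)>0.26\,(Z^+)^2 .
\end{equation}
Our data are $\z^+(0)={\bf s}^+(0)+{\bf W}(0)$ and $\z^-(0)=0$. They are transverse, independent of $c$, and have amplitude $Z^+$. They also satisfy $K^+(\ell)\le Z^+/4+\sqrt2\,\Theta|\kappa|\ell<Z^+/2$.

{\it The nonlinear solution.} The pair $({\bf s}^++{\bf W},\,{\bf s}^-)$ satisfies the equation for $\z^+$ up to a gradient. In the equation for $\z^-$ it leaves the remainder ${\rm Re}\,(e^{im\beta}\rho)$, where
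\[
\rho=\hat{\bf W}\cdot\nabla{\bf s}^-+\frac H2R\hat{\bf W}.
\]
The field $\rho$ is smooth, independent of $c$, and proportional to $e^{imx_1}$. Let ${\cal P}$ be the solenoidal projection at time $t$, and put
\[
{\bf N}=-{\rm Re}\left(\frac{a\,e^{im\beta}}{2imc}\,{\cal P}\rho\right).
\]
At fixed $\nu$ and $q$, the field ${\bf N}$ and its spatial derivatives are $O(1/|c|)$, and
\[
(\partial_t+{\bf B}_0\cdot\nabla){\bf N}=-{\rm Re}\,(e^{im\beta}{\cal P}\rho)+O(1/|c|).
\]
Therefore ${\bf y}^+={\bf s}^++{\bf W}$ and ${\bf y}^-={\bf s}^-+{\bf N}$ satisfy both equations in (\ref{ebm}), up to gradients and errors of size $O(1/|c|)$. Their spatial gradients are bounded independently of $c$.

Let $\w^\pm=\z^\pm-{\bf y}^\pm$ and $X=\|\w^+\|^2+\|\w^-\|^2$. The mean field drops out of the energy estimate, which reads
\[
\frac{dX}{dt}+2\nu\left(\|\nabla\w^+\|^2+\|\nabla\w^-\|^2\right)\le CX+Cc^{-2},\qquad X(0)\le Cc^{-2},
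\]
with $C$ independent of $c$. By Gronwall's inequality, $\nu\int_0^T\|\nabla\w^+\|^2dt\to0$ as $|c|\to\infty$. The gradients of ${\bf s}^+$ and ${\bf W}$ are orthogonal, so (\ref{Wdiss}) gives $Q^+(T)>(Z^+)^2/4$ for large $|c|$.

In reduced MHD we take $\nabla\pi$ and ${\cal P}$ to be transverse. The field $(0,g,g_3)$ is already transverse, and the rest of the argument is unchanged. \qed

\section{Turbulent Heating in the Solar Corona}

For a homogeneous patch of corona we set $H_0=0$. The condition on $H_0T$ is then empty, and (\ref{main}) becomes
\[
\epsilon_{\max}\asymp\frac{(Z^+)^2Z^-}{\ell}
\]
for a mean field of any strength.

The model of {\it Dobrowolny et al.} [1980] predicts $\epsilon^+=\epsilon^-\propto1/B_0$. Neither property follows from the MHD equations. In the solutions of Theorem \ref{exact} with $H_0=0$, the heat does not depend on $B_0$. They have $Q^+(T)>(Z^+)^2/4$ and $Q^-(T)\le(Z^-)^2/400$. The reason is that the shear is constant along the mean field and does not propagate. A strong field is therefore no obstacle to heating at the Kolmogorov-like rate, a point which {\it Verma} [1995] left as a puzzle.

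The structure-function bound is also sharp here. For $H_0=0$ and $\nu\to0$, Theorem \ref{upper} and Proposition \ref{prop} give $Q^+(T)\le CA^2(Z^-T)^{2h}$, whatever the ordering of $Z^\pm$. In the proof of Theorem \ref{exact}, take instead $V^+=0$, $k=75/(Z^-T)$ and $\Theta=Ak^{-h}/3$. These data satisfy the hypothesis of Proposition \ref{prop}, and the same argument gives
\[
Q^+(T)\ge0.29\,\Theta^2\asymp A^2(Z^-T)^{2h}.
\]

Following {\it Hollweg} [1984], {\it Verma} [1995] quotes a rate of 10 km$^2$s$^{-3}$ for an eddy speed of 30 km/s and an eddy size of $10^5$ km. With equipartition we have $Z\simeq42$ km/s. For $\ell=10^5$ km the half-life then exceeds 2300 s, and (\ref{bal}) limits the average rate over the turnover time $\ell/Z$ to 0.2 km$^2$s$^{-3}$. An average of 10 km$^2$s$^{-3}$ requires $\ell$ to be below about $2\times10^3$ km. These statements concern freely evolving fluctuations. We have not treated loops that are driven continuously at their footpoints.

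\section{Conclusions}

We have replaced closure estimates of turbulent heating by an inequality derived from the expanding MHD equations, and we have shown that it has the right order. The maximum rate is the sum of a Kolmogorov-like term and a term produced by expansion. For a purely outward stream it lies at the geometric mean of the Kolmogorov and reflection-driven rates. Since equal spectra can produce very different heating, the spectra alone cannot supply an equality of the type (\ref{kolm}).

The results have several limitations. The plasma is incompressible, with equal viscosity and resistivity, and it is not driven by large-scale shear or pickup ions. The extremal solutions contain a shear whose scale decreases with $\nu$. They show that the bound is sharp at each large Reynolds number, but they do not give a dissipative anomaly for one fixed initial state. In Theorem \ref{rmhd} the required field strength depends on $\nu$.

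The constants in the upper and lower bounds are also far apart. The upper bound applies at solar wind parameters, whereas we prove the excess over (\ref{refl}) only for much larger values of $\chi$. Equation (\ref{refl}) may well describe typical streams, and (\ref{rate}) is the limit that no stream in this model can exceed.

\section*{References}
\begin{description}
\item Alexakis, A., F. P\'etr\'elis, P. J. Morrison, and C. R. Doering, {\it Phys. Plasmas, 10}, 4324, 2003.
\item Armegioiu, V., A converse to the relative energy inequality for incompressible Euler flows, arXiv:2612.45491, 2026.
\item Bergh, J., and J. L\"ofstr\"om, {\it Interpolation Spaces}, Springer, 1976.
\item Chandran, B. D. G., and J. V. Hollweg, {\it Astrophys. J., 707}, 1659, 2009.
\item Chandran, B. D. G., and J. C. Perez, Reflection-driven MHD turbulence in the solar atmosphere and solar wind, arXiv:1908.00880, 2019.
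\item Dmitruk, P., et al., {\it Astrophys. J., 575}, 571, 2002.
\item Dobrowolny, M., A. Mangeney, and P. Veltri, {\it Phys. Rev. Lett., 45}, 144, 1980.
\item Doering, C. R., and C. Foias, {\it J. Fluid Mech., 467}, 289, 2002.
\item Galtier, S., S. V. Nazarenko, A. C. Newell, and A. Pouquet, {\it J. Plasma Phys., 63}, 447, 2000.
\item Gazis, P. R., {\it J. Geophys. Res., 89}, 775, 1984.
\item Gogoberidze, G., S. Perri, and V. Carbone, Yaglom law in the expanding solar wind, arXiv:1304.4505, 2013.
\item Grappin, R., M. Velli, and A. Mangeney, {\it Phys. Rev. Lett., 70}, 2190, 1993.
\item Heinemann, M., and S. Olbert, {\it J. Geophys. Res., 85}, 1311, 1980.
\item Heyvaerts, J., and E. R. Priest, {\it Astron. Astrophys., 117}, 220, 1983.
\item Hollweg, J. V., {\it Astrophys. J., 277}, 392, 1984.
\item Hossain, M., et al., {\it Phys. Fluids, 7}, 2886, 1995.
\item Jeong, I.-J., and T. Yoneda, Vortex stretching and anomalous dissipation for the incompressible 3D Navier--Stokes equations, arXiv:2001.02333, 2021.
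\item Lions, P.-L., {\it Mathematical Topics in Fluid Mechanics}, vol. 1, Oxford, 1996.
\item Meyrand, R., J. Squire, A. Mallet, and B. D. G. Chandran, Reflection-driven turbulence in the super-Alfv\'enic solar wind, arXiv:2308.10389, 2023.
\item Politano, H., and A. Pouquet, {\it Geophys. Res. Lett., 25}, 273, 1998.
\item Schochet, S., {\it J. Differential Equations, 114}, 476, 1994.
\item Shi, C., et al., {\it Astrophys. J., 888}, 68, 2020.
\item Squire, J., et al., A transport theory of turbulent coronal heating in general geometry, arXiv:2607.08036, 2026.
\item Tu, C.-Y., {\it J. Geophys. Res., 93}, 7, 1988.
\item Verma, M. K., Turbulent heating in the solar wind and in the solar corona, arXiv preprint, September 1995.
\item Whang, Y. C., S. Liu, and L. F. Burlaga, {\it J. Geophys. Res., 95}, 18769, 1990.
\end{description}

\end{document}
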